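# Strong coupling does not force synchronization: a counterexample to the Ha–Ryoo conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the all-to-all Kuramoto model phase-locks from almost every initial condition once the coupling $K$ exceeds a universal multiple of the diameter $D$ of the natural frequencies. We disprove this. For every large $N$ there is an open set of systems of $N$ oscillators with $K>(\log N)^{1/6}D$ that have an attracting periodic orbit which is not phase-locked.

## 1. Introduction

The Kuramoto model is
$$
\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i),\qquad i=1,\dots,N. \tag{1}
$$
Write $\Omega=(\omega_i)$, $D(\Omega)=\max\omega_i-\min\omega_i$ and $R=|N^{-1}\sum_j e^{\mathrm i\theta_j}|$. A solution *phase-locks* if all differences $\theta_i-\theta_j$ converge. The *pathwise critical coupling* $K_{pc}(\Theta^0,\Omega)$ is the infimum of those $K_*$ such that the solution starting at $\Theta^0$ phase-locks for every $K>K_*$.

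**Conjecture** (Ha–Ryoo [7, Conjecture 2.1], attributed there to Ha). *There is a constant $C$, independent of $N$, such that $K_{pc}(\Theta^0,\Omega)\le C\,D(\Omega)$ for almost every $\Theta^0$ and $\Omega$ (weak version). One can take $C=1$ (strong version).*

### Previous results

- For identical oscillators, Dong and Xue [4] and Benedetto, Caglioti and Montemagno [1] proved phase-locking for all initial data.
- If $K>D$, a stable locked state exists and attracts an explicit set of configurations contained in a half circle (Dörfler–Bullo [5]).
- Ha, Kim and Ryoo [6] proved that $K_{pc}<\infty$ for generic data.
- The best general bounds are due to Ha and Ryoo [7]. They proved $K_{pc}\le 1.6\,D/R(0)^2$, and showed that $K>1.6\,ND$ suffices for phase-locking from almost every initial condition. A bound of the first kind was extended to small inertia in [3].
- For the Winfree model, Ryoo [8] recently proved almost global convergence above a threshold independent of $N$.

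The non-locking solutions at large coupling given in [7, Example 2.2] form a null set. I know of no earlier example of a set of positive measure that fails to lock when $K>D$.

### The new result

**Theorem 1.** *For every sufficiently large $N$ there are $K>0$ and nonempty open sets $\mathcal O\subset\mathbb R^N$ and $\mathcal U\subset\mathbb T^N$ with the following properties. For all $\Omega\in\mathcal O$,*
$$K>(\log N)^{1/6}D(\Omega).$$
*For all $\Omega\in\mathcal O$ and $\Theta^0\in\mathcal U$, the solution of (1) converges, modulo rotations, to an exponentially stable periodic orbit. It satisfies*
$$\theta_1(t)-\theta_2(t)\to\infty,\qquad \sup_{t\ge0}R(t)\le C(\log N)^{-1/6},$$
*with $C$ absolute.*

Thus $K_{pc}>(\log N)^{1/6}D$ on an open set, and **both versions of the conjecture are false**. The ratio $K/D$ needed to guarantee almost global locking lies between $(\log N)^{1/6}$ and $1.6N$. We do not determine its growth rate. The open sets we obtain are extremely small, which is consistent with the simulations behind the conjecture.

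### Method

We view each oscillator as a characteristic of the circle flow generated by the mean field and study the Jacobian of that flow. Of the following two observations of [1], the first is used in one step and the second has an analogue in our construction.

1. The average logarithmic Jacobian decreases at rate $KR^2$. This identity will keep our heavy clusters together.
2. One exceptional characteristic stays opposite the mean field, and its neighbours separate from it exponentially. In [1] this forces synchronization. Here we place very light oscillators just to either side of a similarly repelling characteristic. They act as amplifiers of either sign, although they are stable over a full period.

We first construct a very unstable periodic orbit of four heavy clusters. We then add light oscillators and tune their weights so that the Floquet polynomial is almost $z^{d-1}(z-1)$. This last step is inspired by pole placement in control theory and by the creation of sinks in the absence of a dominated splitting [2]. The proof uses only standard ODE theory, Cauchy estimates and the Poincaré–Miranda theorem.

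## 2. Reduction to a weighted system

Consider weights $k_i\ge0$ and the system
$$
\dot\theta_i=\omega_i+\operatorname{Im}(He^{-\mathrm i\theta_i}),\qquad H=\sum_j k_je^{\mathrm i\theta_j}. \tag{2}
$$
We always work modulo common rotations. For an orbit of period $T$, define the *splitting exponents*
$$\Lambda_i=\int_0^T\operatorname{Re}(He^{-\mathrm i\theta_i})\,dt.$$
Then $e^{-\Lambda_i}$ is the Jacobian of the characteristic flow along $\theta_i$, and the identity of [1] reads
$$
\sum_i k_i\Lambda_i=\int_0^T|H|^2\,dt. \tag{3}
$$

**Proposition 2.** *For every large $L$ there is a system (2) of $d+1=O(L^{9/4})$ oscillators with*
$$2L^3\le\sum k_i\le 3L^3,\qquad |\omega_i|\le0.9L,\qquad \omega_1-\omega_2=2,$$
*that has a periodic orbit of period $O(L^5)$ with these properties:*

- *$|H|=O(L)$, and $\theta_1-\theta_2$ increases by $2\pi$ in each period;*
- *all $\Lambda_i\ge1$;*
- *the $d-1$ nontrivial Floquet multipliers lie in $|z|<1/2$.*

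**Proof of Theorem 1.** Take $L=(\log N)^{1/12}$ and $K=\sum k_i$. Then $K/D>L^2=(\log N)^{1/6}$. Choose positive integers $N_i$ with sum $N$ such that $|KN_i/N-k_i|\le L^{C}e^{-L^{12}}$.

For any weights, the flow crosses the section $\theta_1=\theta_2$ with $\dot\theta_1-\dot\theta_2=2$. Let $\mathcal P$ be the return map. By Gronwall's inequality, its first two derivatives in the state and the weights are at most $e^{CL^8}$ on a neighbourhood of radius $e^{-CL^8}$. At the fixed point, Cramer's rule gives
$$\|(z-D\mathcal P)^{-1}\|\le e^{CdL^8}\le e^{L^{11}}\qquad(|z|=1).$$
So when the weights are changed to $KN_i/N$, the fixed point persists by the contraction principle and moves by at most $e^{-L^{12}/2}$. No multiplier crosses the unit circle, and the $\Lambda_i$ remain positive.

Replace oscillator $i$ by $N_i$ coincident oscillators of frequency $\omega_i$. This gives a periodic orbit of (1). Variations that are constant on each cluster obey the linearization of (2). Variations with sum zero on each cluster do not change $H$, and have multipliers $e^{-\Lambda_i}<1$.

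The orbit is therefore exponentially stable. It persists, with a common trapping neighbourhood, under small changes of $\Omega$. Near it $R=|H|/K=O(L^{-2})$. Finally, label the oscillators so that the first two belong to clusters 1 and 2. ∎

### Conventions and coordinates

The constants $c,C>0$ are absolute and may change from line to line. Asymptotic notation refers to $L\to\infty$. We abbreviate bounds as
$$\mathcal E_1=\exp(CL^2),\qquad \mathcal E_2=\exp(CL^{5/2}).$$
With $b\in[0,2]$ to be chosen, put
$$q=L^3,\quad p=q+bL,\quad K_0=p+q,\quad \nu=e^{-L^6},\quad \xi=e^{-L^3}.$$

Our system consists of:

- two oscillators with phases $\alpha\pm\theta$, frequencies $\pm1$ and weights $p/2$;
- two oscillators with phases $\alpha-w+\pi\pm\varphi$, frequencies $\pm\nu$ and weights $q/2$;
- light oscillators with phases $\alpha+\psi_j$, frequencies $\omega_j$ and weights $k_j$.

From now on $k$ denotes the vector of light weights and $|k|$ its maximum norm. Set
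$$H_1=p\cos\theta-q\cos\varphi\,e^{-\mathrm iw}+\sum_j k_je^{\mathrm i\psi_j},\qquad H_2=e^{\mathrm iw}H_1.$$
Then (2) becomes
$$
\begin{aligned}
\dot\theta&=1-\sin\theta\operatorname{Re}H_1,\\
\dot\varphi&=\nu+\sin\varphi\operatorname{Re}H_2,\\
\dot w&=\cos\theta\operatorname{Im}H_1+\cos\varphi\operatorname{Im}H_2,\\
\dot\psi_j&=\omega_j-\sin\psi_j\operatorname{Re}H_1+(\cos\psi_j-\cos\theta)\operatorname{Im}H_1 .
\end{aligned} \tag{4}
$$
The right sides are real trigonometric polynomials, which we extend holomorphically when needed.

A solution is called *periodic* if, after time $T$, $\theta$ and $\varphi$ have increased by $\pi$, each $\psi_j$ has changed by an odd multiple of $\pi$, and $w$ is unchanged. The configuration has then undergone a common rotation.

## 3. The heavy orbit

For $k=0$ and $w=0$, system (4) reduces to
$$
\dot\theta=1-h\sin\theta,\qquad \dot\varphi=\nu+h\sin\varphi,\qquad h=p\cos\theta-q\cos\varphi . \tag{5}
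$$
Define
$$f(\theta)=1-(p\cos\theta-q)\sin\theta,\qquad S=p\sin^2\theta+q\sin^2\varphi,$$
$$m=(\nu^2+\sin^2\varphi)^{1/2},\qquad \eta=h\cos\varphi-\frac{\dot m}m=\frac{\nu\cos\varphi\,(h\nu-\sin\varphi)}{m^2}.$$
Along solutions,
$$\dot h=Sh-p\sin\theta+q\nu\sin\varphi. \tag{6}$$

The orbit we need creeps through a bottleneck near $(0,0)$, crosses the square $[0,\pi]^2$ near its diagonal, and then waits near a saddle close to $(\pi,\pi)$.

**Lemma 3.** *For some $b=3/2+o(1)$, system (5) has a periodic solution with $\theta(0)=0$ and $\dot\theta>0$. There are times $0<t_1<t_2<t_3<T$ and numbers $\bar h_1\sim L$, $\bar h_2\sim L/2$, $\lambda_u\sim 9L/2$ such that the following hold on $[0,T]$.*

*(a) $|h|\le CL$, and hence $|\cos\theta-\cos\varphi|\le CL^{-2}$. On $[0,t_3]$ we have $\theta,\varphi\in[0,\pi]$ and $h\ge c_0$, for an absolute $c_0\in(0,1)$.*

*(b) $|\sin\varphi|\ge e^{-L}$ exactly on $[t_1,t_2]$. Also $\varphi(t_3)=\pi$, $\dot\theta(t_3)\asymp L\xi$, and $|\sin\varphi|\le C\nu/L$ on $[t_3,T]$.*

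*(c) The function $|h-\bar h_1|+|f'(\theta)|$ has integral $O(\log L)$ over $[0,t_1]$, and is $O(\log L)$ on $[1,t_1-1]$.*

*(d) The function $|h-\bar h_2|+|f'(\theta-\pi)-\lambda_u|$ is $O(e^{-L/2})$ on $[t_2,t_3]$, and has integral $O(1)$ over $[t_3,T]$.*

*(e) $\int_0^T|\eta+\bar h_2\mathbf 1_{[t_3,T]}|\,dt=O(L)$, and $\nu/m\le e^{-L/2}$ on $[1,t_1]$.*

*(f) $t_1\sim L^5$, $\ t_2-t_1=O(L)$, $\ t_3-t_2\sim2L^5$, and $\lambda_u(T-t_3)=L^3+O(\log L)$.*

*(g) While $\theta\in[\pi/8,7\pi/8]$, we have $\varphi=\theta+O(L^{-2})$, $h=O(1)$ and $\dot\theta=1/2+o(1)$.*

**Proof.** *Step 1: leaving the saddle.* Uniformly for $b\in[0,2]$, and in $C^3$ on bounded $x$-intervals,
$$f(x/L)=1-bx+x^3/2+O(L^{-2}). \tag{7}$$
The cubic has exactly one negative root, and it is simple. Let $-a$ be the corresponding zero of $f$, so $a\asymp1/L$. Put $\lambda_u=f'(-a)$ and $\bar h_2=q-p\cos a=1/\sin a$.

Start at $P=(\pi-a+\xi,\pi)$ and write $z=\theta-\pi+a$. As long as $0\le\varphi-\pi\le\nu$ and $z\le a$,
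$$\dot z=f(z-a)+O(\nu)\asymp Lz,\qquad |h-\bar h_2|+|f'(z-a)-\lambda_u|\le CL^2z .$$
In particular $\int L^2z\,dt=O(1)$. The equation for $\varphi$ then gives $0<\varphi-\pi\le C\nu/L$, so these estimates remain valid until $\theta=\pi$. The orbit arrives at $(\pi,\pi+\varphi_+)$, with $0<\varphi_+\le\nu$, after a time $(L^3+O(\log L))/\lambda_u$.

*Step 2: closing the orbit.* Follow the orbit backward from $P$ into $[0,\pi]^2$. There the off-diagonal entries of the Jacobian of (5) are nonpositive. The velocity solves the variational equation, so the inequalities $\dot\theta,\dot\varphi>0$ are preserved backward in time.

There is no equilibrium in the square. The backward orbit therefore exits through $\theta=0$ or $\varphi=0$. Both sides are transversal to the flow, so the exit point $(\theta_-,\varphi_-)$ depends continuously on $b$. Put
$$\Delta(b)=\varphi_--\theta_--\varphi_+.$$

In the square we have $\dot\theta\le f(\theta)$. For $b=2$, $f(1/L)<0$, so the orbit cannot reach $\theta=1/L$. Hence $\varphi_-=0$ and $\Delta(2)<0$.

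For $b=0$, suppose $\Delta(0)\le0$. Then $\varphi_-\le\nu$. For a time $2\pi$ forward from the exit point we have $\varphi\le\nu e^{CL^3}$, so $h\le1/2$ and $\dot\theta\ge1/2$ while the orbit is in the square. Then $\theta$ reaches $\pi$ before the orbit reaches $P$, a contradiction.

Hence $\Delta(b)=0$ for some $b$, which means $(\theta_-,\varphi_-)=(0,\varphi_+)$. The orbit is periodic. Take this point as time $0$. Let $t_3$ be the time at $P$, and let $t_1<t_2$ be the two times with $\sin\varphi=e^{-L}$. This gives (b).

*Step 3: bounds on $h$.* By (7), $\theta$ reaches $1/(4L)$ at a time $t'=O(1/L)$, and until then $h=p\cos\theta-q+o(1)$.

On $[t',t_3]$ we have $\sin\theta\ge c/L$, so $\dot\theta>0$ gives $h\le CL$. By (6), $\dot h<0$ wherever $h\le0$. Since $h(t_3)>0$, it follows that $h>0$ throughout. Consequently $|\cos\theta-\cos\varphi|\le CL^{-2}$ and $S\le Cp\sin^2\theta$.

Now (6) gives $\dot h<0$ wherever $h\le c_0$, for a small absolute $c_0$. Since $h(t_3)\asymp L$, we get $h\ge c_0$ on $[t',t_3]$. The equation for $\varphi$ then yields $t_2-t_1=O(L)$ and $cL^5\le t_1\le CL^6$.

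*Step 4: the bottleneck.* On $[0,t_1]$ we have $\dot\theta=f(\theta)+O(e^{-L})$, and $h>0$ on $[t',t_1]$ forces $L\theta\le2+o(1)$. Since $t_1\ge cL^5$, (7) implies $b\ge3/2-o(1)$. Since $f(\theta)\ge\dot\theta>0$ when $\theta=1/L$, we also have $b\le3/2+o(1)$.

The limiting cubic is therefore $\frac12(x-1)^2(x+2)$. This gives the asymptotics of $\bar h_2$ and $\lambda_u$, and completes (a).

On $[0,3/L]$ the positive function $f$ has a unique minimum point $\theta_*\sim1/L$, and
$$f\ge cL^2(\theta-\theta_*)^2,\qquad |f'|\le CL^2|\theta-\theta_*|.$$
As $0<\dot\theta\le f$, we obtain $|\frac d{dt}f(\theta)^{-1/2}|\le CL$. So $f(\theta)\ge L^{-15}$ on $[0,t_1]$, and $\dot\theta\ge f/2$ there. Hence
$$\int_0^{t_1}L^2|\theta-\theta_*|\,dt\le C\int_0^{3/L}\frac{L^2|\theta-\theta_*|\,d\theta}{L^{-15}+L^2(\theta-\theta_*)^2}=O(\log L).$$
Since $\theta$ is monotone, the integrand on the left is also $O(\log L)$ pointwise on $[1,t_1-1]$. This proves (c), with $\bar h_1=p\cos\theta_*-q$.

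*Step 5: the remaining claims.* On $[t_2,t_3]$ we have $-C/L\le\theta-\pi\le-a+\xi$ and
$$0<\dot\theta=f(\theta-\pi)+O(L^3e^{-2L}).$$
These force $|\theta-\pi+a|\le e^{-L}$. Together with Step 1 this proves (d).

On $[0,t_3]$ we have $|\eta|\le CL\nu/m$ and $\dot\varphi\ge c_0m$. Thus
$$\int_0^{t_3}|\eta|\,dt\le CL\int_0^\pi\nu m^{-2}\,d\varphi=O(L).$$
On $[t_3,T]$, which has length $O(L^2)$, we have $\eta=-h+O(1/L)$. Also $\varphi(1/L)\ge\nu/L$ and $\int_{1/L}^1h\sim L$, so $\sin\varphi(1)\ge\nu e^{L/2}$. This proves (e).

Integrating $\frac d{dt}\log m=h\cos\varphi-\eta$ over $[0,t_1]$ and over $[t_2,t_3]$ completes (f).

Finally, write (6) as $\dot h=S(h-g)$. While $\theta\in[\pi/16,15\pi/16]$, we have $0<h<1/\sin\theta$, $S\asymp L^3$, $g=1/(2\sin\theta)+o(1)$ and $\dot g=O(1)$. Backward integration gives $h-g=O(L^{-3})$ on the smaller range in (g), which proves (g). ∎

The two clusters of weight $q/2$ have splitting exponent
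$$\Lambda:=-\int_0^Th\cos\varphi\,dt=-\int_0^T\eta\,dt\sim L^3/9 .$$
By (3), the exponent $\Lambda'$ of the other two satisfies $p\Lambda'=\int_0^Th^2\,dt-q\Lambda\ge cL^7$. Hence
$$\text{all four heavy splitting exponents are at least }cL^3. \tag{8}$$

## 4. Linearization along the heavy orbit

Use the variables $X=(\delta\theta,\delta\varphi/m)$ and $W=\delta w$. At $k=0$ they satisfy $\dot X=AX$ and $\dot W=yW$, where
$$
A=\begin{pmatrix}p\sin^2\theta-h\cos\theta&-qm\sin\theta\sin\varphi\\ -p\sin\theta\sin\varphi/m&q\sin^2\varphi+\eta\end{pmatrix},\qquad y=K_0\cos\theta\cos\varphi .
$$
Let $\Phi(t,s)$ be the propagator of $A$ from time $s$ to time $t$. The vector $F=(\dot\theta,\dot\varphi/m)$ is a periodic solution of $\dot X=AX$.

Put $r=S-h\cos\theta$, so that $\operatorname{tr}A=r+\eta$. By Lemma 3(a),
$$r=K_0\sin^2\theta+O(L),\qquad y=K_0\cos^2\theta+O(L). \tag{9}$$
Up to $O(e^{-L})$, both $r$ and $A_{11}$ equal $f'(\theta)$ on $[0,t_1]$ and $f'(\theta-\pi)$ on $[t_2,T]$. Define
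$$U=e^{\int_0^Tr},\qquad Y=e^{\int_0^Ty},\qquad \Gamma=e^{\int_0^T\max(r,y)}.$$
Lemma 3 gives
$$\log U=O(L^6),\qquad \log Y\asymp L^8,\qquad \Gamma\ge e^{cL^3}Y. \tag{10}$$

We also need the variation of $h$ at time $t$, and the direction in which a change of $h$ pushes the orbit:
$$Z_t(X)=-p\sin\theta\,X_1+qm\sin\varphi\,X_2,\qquad B(t)=(-\sin\theta,\ \sin\varphi/m).$$

**Lemma 4.** *(i) For $s\le t\le s+T$,*
$$\|\Phi(s,t)\|\le\mathcal E_1e^{-\int_s^t\eta}\le \mathcal E_1e^\Lambda,$$
$$1+\|\Phi(t,s)\|+\det\Phi(t,s)\le\mathcal E_1e^{\int_s^tr},\qquad \int_s^ty\ge-C.$$

*(ii) For continuous $g$, the problem*
$$\dot X=AX+u_1F+u_2(0,\nu/m)+g,\qquad X(T)=X(0),$$
*has a solution $(X,u_1,u_2)$, with $u_1,u_2$ constants, that is linear in $g$ and has norm at most $\mathcal E_1\|g\|_\infty$.*

*(iii) There is a function $0<\Psi\le e^{\Lambda+CL}$ such that, for $t\in[0,t_1-1]$ and $s\in[t-T,t]$,*
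$$Z_s\big(\Phi(s,t)B(t)\big)=\Psi(t)\,\dot h(s)\,\mathbf 1_{\{s\le t_3-T\}}+O(\mathcal E_1).$$
*For $t,\tau\in[1,t_1-1]$ it satisfies $\Psi(t)=e^{\Lambda+O(L)}$ and*
$$\Psi(t)/\Psi(\tau)=(1+o(1))\,e^{O(|t-\tau|\log L)}.$$

**Proof.** (i) On $[t_1,t_2]$,
$$\tfrac12\tfrac d{dt}(p\,\delta\theta^2+q\,\delta\varphi^2)=Z_t(X)^2-ph\cos\theta\,\delta\theta^2+qh\cos\varphi\,\delta\varphi^2 .$$
So solutions grow backward at rate at most $|h|\le CL$. The interval has length $O(L)$ and $m\ge e^{-L}$ on it, so it contributes a factor $\mathcal E_1$.

Outside $[t_1,t_2]$, multiply $X_2$ by $L^{-10}$. Both off-diagonal entries of $A$ become $O(L^{-7})$, so they have bounded integrals. The negative part of $A_{11}$ has integral $O(\log L)$, and $A_{22}=\eta+O(e^{-L})$. Lemma 3(e) now gives the first estimate.

The second estimate follows from three facts: $\|\Phi\|=\det\Phi\cdot\|\Phi^{-1}\|$ for $2\times2$ propagators, $\int_s^t\eta\le CL$, and $\int_s^tr\ge-CL^2$. For the third, $y\ge-C/L$ everywhere, and $y>0$ outside $[t_1,t_2]$.

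(ii) First take $u_1=u_2=0$ and impose $X_1(T)=X_2(t_3)=0$ instead of periodicity. On $[t_3,T]$ we have $A_{12}=O(L^3\nu^2)$. Without this entry, we solve for $X_1$ backward and then for $X_2$ forward, with polynomial bounds by Lemma 3(d),(e). A Neumann series restores $A_{12}$. Continuing backward to time $0$ gives a solution of size $\mathcal E_1\|g\|_\infty$.

It remains to remove the mismatch $X(T)-X(0)$. The forcing $F$ has the solution $tF$, whose mismatch is $TF(0)$.

For the forcing $(0,\nu/m)$, take the solution $X^*$ with $X^*(t_3)=0$. It is bounded by $\mathcal E_1$: use (i) before $t_3$, and note that after $t_3$ its first component is $O(\nu^2e^{CL^5})$. We have
$$\tfrac d{dt}(F\wedge X^*)=(\operatorname{tr}A)\,F\wedge X^*+\dot\theta\,\nu/m .$$
So $F\wedge X^*$ is negative at time $0$. Integrating over the last $c/L$ units of time shows that it is at least $c/L$ at time $T$. The two mismatches thus form a basis whose inverse is bounded by $\mathcal E_1$.

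(iii) Let $V=\Phi(t_3-T,t)B(t)$. Note that $F(t_3)=(\dot\theta(t_3),1)$, and define
$$\Psi(t)=\frac{F(t_3)\wedge V}{\dot\theta(t_3)}=\frac{(\sin\varphi+\nu\sin\theta)(t)}{m(t)\,\dot\theta(t_3)}\exp\Big(-\int_{t_3-T}^t\operatorname{tr}A\Big).$$
The integral equals $L^3-\Lambda+O(L)$, and $\operatorname{tr}A=O(\log L)$ on $[1,t_1-1]$. Together with Lemma 3(b),(e), this gives the stated properties of $\Psi$.

For $s\in[0,t]$, the vector $\Phi(s,t)B(t)$ is $O(\mathcal E_1)$. On $[t_3-T,0]$ its second component is $O(\mathcal E_1e^\Lambda)$, but enters both $Z_s$ and the first equation with a factor $O(L^3\nu^2)$. Hence $Z_s=O(\mathcal E_1)$ there, and $V_1=O(\mathcal E_1\xi)$.

Now $V_2=\Psi+V_1/\dot\theta(t_3)$ and $\Psi\,\dot\theta(t_3)=o(1)$. So $V=\Psi F(t_3)+O(\mathcal E_1)$. Propagate this backward using (i), and use $Z_s(F)=\dot h(s)$. ∎

## 5. The light oscillators

A weightless oscillator is a characteristic of the mean field:
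$$\dot\psi=\omega-h\sin\psi .$$
Its logarithmic Jacobian is $G(t)=-\int_0^th\cos\psi$. Put
$$\omega_*=4L/5,\qquad \lambda=(\bar h_1^2-\omega_*^2)^{1/2}\sim3L/5,$$
$$\mu=\exp\big(-\lambda(t_1-2L^{3/2})\big),\qquad \ell(t)=t_1^{-1}\log(1/\mu)\,\mathbf 1_{[0,t_1]}(t).$$

The oscillators in the next lemma stay near the repelling characteristic until time $\tau$ and then fall off on a prescribed side. We call them *amplifiers*.

**Lemma 5.** *For each $x\in[1,2]$ and each sign, there are $\omega\sim4L/5$, $\tau\sim L^{3/2}$ and a periodic characteristic with $\psi(\tau)=\pm\pi/2$ and $e^{G(T)}=x\mu$. It satisfies*
$$G(t)=\lambda\tau-\lambda\,|\min(t,t_1)-\tau|+O(L^2)\quad\text{on }[0,T], \tag{11}$$
$$G(t)-G(\tau)\le C-cL|t-\tau|\quad\text{on }[1,t_1-1]. \tag{12}$$

**Proof.** Let $\omega\in[0.7L,0.9L]$ and $\tau\in[\frac12L^{3/2},2L^{3/2}]$, and prescribe $\psi(\tau)=\pm\pi/2$.

On $[1,t_1-1]$ we have $h=\bar h_1+O(\log L)$. Within time $O(1/L)$ after $\tau$, the solution enters a fixed small neighbourhood of a stable zero $\psi_s$ of $\omega-\bar h_1\sin\psi$, and it stays there. In that neighbourhood $h\cos\psi\ge cL$ and
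$$\tfrac d{dt}|\psi-\psi_s|\le-cL|\psi-\psi_s|+|h-\bar h_1|.$$
The same holds backward in time near an unstable zero. This gives (12). With Lemma 3(c) it also gives
$$G(t)-G(\tau)=-(\bar h_1^2-\omega^2)^{1/2}|t-\tau|+O(L)\quad\text{on }[0,t_1].$$

On $[t_1,T]$ we have $\int|h-\bar h_2|=O(L^2)$. Put $\bar v(\psi)=\omega-\bar h_2\sin\psi\asymp L$. Then
$$\dot\psi/\bar v=1+O(|h-\bar h_2|/L),\qquad \tfrac d{dt}\log\bar v(\psi)=\dot G+O(|h-\bar h_2|).$$
Hence $G(t)-G(t_1)=O(L^2)$ on this interval, and
$$\psi(T)-\psi(0)=(\omega^2-\bar h_2^2)^{1/2}(T-t_1)+O(L^2).$$

The left side is strictly increasing in $\omega$. Fix an odd multiple of $\pi$ nearest to $(\omega_*^2-\bar h_2^2)^{1/2}(T-t_1)$. It is attained at a unique $\omega=\omega(\tau)$, which is continuous in $\tau$ and equals $\omega_*+O(L^{-3})$.

This characteristic is periodic and satisfies (11). In particular $G(T)=-\lambda(t_1-2\tau)+O(L^2)$. The intermediate value theorem gives $\tau=L^{3/2}+O(L)$ with $e^{G(T)}=x\mu$. ∎

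One more oscillator, the *switch*, will break the reflection symmetry.

**Lemma 6.** *There is a periodic characteristic of frequency $c_0/2$ such that $c\le\psi\le\pi/6$ while $\theta\in[\pi/6,5\pi/6]$. It satisfies $e^{G(T)}\le\mu$ and*
$$G(t)-G(s)\le CL-\int_s^t\ell\qquad(0\le s\le t\le T).$$

**Proof.** Start with $\psi(0)\in[-\pi,-\pi/2]$. Since $h\ge c_0$, the solution enters $(0,\pi/6]$ within time $O(1)$ and stays there until $t_3$. By Lemma 3(d), $0<\psi\le C/L$ on $[t_3,T]$. So the map $\psi(0)\mapsto\psi(T)-\pi$ sends $[-\pi,-\pi/2]$ into itself and has a fixed point.

The bound $\psi\ge c$ follows from Lemma 3(g). The bounds on $G$ follow from Lemma 3(a),(c),(d) and $\cos(\pi/6)>3/5$. ∎

Let $n=\lceil L^{9/4}\rceil$, and note that $(Cn)^{Cn}\le\mathcal E_2$. For $j=0,\dots,n$ take the amplifier with
$$x_j=1+j/n,\qquad \psi_j(\tau_j)=-(-1)^j\pi/2 .$$
Add the switch, and then add the mirror image $(-\omega,-\psi)$ of each of these $n+2$ oscillators. System (4) now has dimension $d=2n+7$.

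For every light oscillator $i$, write $e^{G_i(T)}=x_i\mu$, so that $0<x_i\le2$. The system has a *reflection symmetry*: change the signs of $w$ and of all $\psi_i$, and exchange each light oscillator and its weight with those of its mirror image.

## 6. Turning on the weights

At $k=0$ the variation $v=\delta\psi$ of a light oscillator satisfies
$$\dot v=-h\cos\psi\,v-\sin\psi\,Z_t(X)+q\cos\varphi\,(\cos\psi-\cos\theta)\,W. \tag{13}$$

**Lemma 7.** *On a complex polydisc $|k|\le1/\mathcal E_2$, the periodic orbit continues holomorphically, provided that the period and $\nu$ are adjusted. The continuation is real for real $k$ and respects the reflection. The changes in the orbit, the period, $\log\nu$ and the variational matrix are $O(\mathcal E_2|k|)$.*

*Let $M$ be the monodromy matrix and $\sigma_l=\operatorname{tr}\wedge^lM$. On this polydisc,*
$$|\sigma_1|\le\mathcal E_2\Gamma,\qquad |\sigma_l|\le\mathcal E_2\,UY\mu^{\max(l-3,0)}\quad(0\le l\le d). \tag{14}$$

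**Proof.** Keep $T$ fixed, multiply the vector field by $1+u_1$, and replace $\nu$ by $(1+u_2)\nu$. Write the unknown orbit as $(\theta+X_1,\ \varphi+mX_2,\ w,\ \psi_i+v_i)$.

The resulting equations are holomorphic and bounded by $L^C$ on the unit polydisc in $(X,w,v,u,k)$. The division by $m$ is harmless, because $\nu\le m$, $|\sin(\varphi+mX_2)|\le Cm$ and $|\dot\varphi|+|\dot m|\le CLm$.

The linearized periodic problem at the origin is triangular. Solve its $X$-part by Lemma 4(ii). The scalar equation for $w$ has a unique periodic solution, bounded by backward integration and Lemma 4(i). Each equation for $v_i$ has a unique periodic solution, bounded by forward integration and Lemmas 5 and 6.

This gives a real, reflection-equivariant right inverse of norm $\mathcal E_2$. The contraction principle and Cauchy's estimates prove the first paragraph of the lemma.

For (14), divide the variation of each amplifier by $\exp(G_i(t)+\int_0^t\ell)$. By (11), this factor and its inverse are at most $\mathcal E_2$. Then multiply all light variations by $\epsilon=\exp(-C_1L^{5/2})$.

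For $|k|\le\epsilon^2$, the variational matrix is now within $\mathcal E_2\epsilon$ of a block diagonal matrix, where this $\mathcal E_2$ does not depend on $C_1$. The blocks are $A$, $y$, a copy of $-\ell$ for each amplifier, and $-h\cos\psi$ for the switch and for its mirror image.

By Lemmas 4(i) and 6, the $l$-th exterior power of the block diagonal propagator from $s$ to $t\ge s$ has norm at most
$$\mathcal E_1\exp\int_s^t\big(r+y-\max(l-3,0)\,\ell\big).$$
For $l=1$ it is also at most $\mathcal E_1\exp\int_s^t\max(r,y)$.

On the $l$-th exterior power the perturbation has norm at most $d\,\mathcal E_2\epsilon$. For $C_1$ large, Gronwall's inequality shows that it at most doubles these bounds. Undoing the rescaling over one period multiplies the amplifier variables by $x_i\le2$, which costs at most $2^d\le\mathcal E_2$. ∎

The same proof of (14) applies if some oscillators or off-diagonal blocks are deleted.

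## 7. The coefficients $\sigma_3,\dots,\sigma_{n+2}$

Suppose that only oscillator $i$ has nonzero weight. Then $(X,W,v_i)$ satisfies a closed four-dimensional system. Denote its monodromy matrix by $M^{(i)}$, put $\sigma^{(i)}_l=\operatorname{tr}\wedge^lM^{(i)}$, and set
$$\rho_i=(UY)^{-1}\,\partial_{k_i}\sigma_3^{(i)}\big|_{k_i=0}.$$
Cauchy's estimate gives $|\rho_i|\le\mathcal E_2$. Mirror images have the same $\rho_i$.

**Lemma 8.** *For the amplifiers, $(-1)^j\rho_j\ge1$, $\ j=0,\dots,n$.*

**Proof.** Drop the index $j$, and write $M$ for $M^{(j)}$. At zero weight the variational matrix is block lower triangular. Its heavy block has propagator $\hat\Phi=\Phi\oplus e^{\int y}$, and its lower left row $\mathsf c$ is given by (13).

Let $\mathsf b$ be the derivative, with respect to the weight, of the upper right column. By (4), its $X$-part is $-\sin\psi\,B$ and its $W$-part is $O(1)$.

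The derivative of $\sigma_3$ is linear in the derivative of the variational matrix. If the upper right column is deleted, the system stays triangular. Liouville's formula and (14) then give
$$|\sigma_3|\le\mathcal E_2UY(e^{-\Lambda}+\mu)$$
on the whole disc. So all entries other than $\mathsf b$ contribute $O(\mathcal E_2e^{-\Lambda})$ to $\rho$.

To find the contribution of $\mathsf b$, use $\sigma_3=\det M\operatorname{tr}M^{-1}$. The column $\mathsf b$ does not affect $\det M=UYe^{-\Lambda}e^{G(T)}$. By Duhamel's formula and periodicity, its contribution to the derivative of $\operatorname{tr}M^{-1}$ is $-\int_0^T\Xi(t)\mathsf b(t)\,dt$. Here $\Xi(t)$ is the lower left block of the propagator from $t$ to $t-T$:
$$\Xi(t)=-\int_{t-T}^te^{G(t-T)-G(s)}\,\mathsf c(s)\hat\Phi(s,t)\,ds .$$
Since $G(t-T)+G(T)=G(t)$, and the $W$-part is negligible by Lemma 4(i), we obtain
$$
\rho=e^{-\Lambda}\int_0^T\!\!\int_{t-T}^te^{G(t)-G(s)}\sin\psi(t)\sin\psi(s)\,Z_s\big(\Phi(s,t)B(t)\big)\,ds\,dt+O(\mathcal E_2e^{-\Lambda}).
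$$

For $t\ge3\tau$, (11) gives $e^{G(t)-G(s)}\le\mathcal E_1$. By Lemma 4(i), this range contributes $O(\mathcal E_1)$.

For $t\le3\tau$, insert Lemma 4(iii). Its error term contributes $O(\mathcal E_2e^{-\Lambda})$. The remaining $s$-integral is exact, because
$$\tfrac d{ds}(\dot\psi e^{-G})=-\dot h\sin\psi\,e^{-G}.$$
The boundary term at $s=t-T$ contributes $O(\mathcal E_2\mu)$. Therefore
$$
\rho=-\dot\psi(t_3)\,e^{G(T)-G(t_3)}\int_1^{3\tau}e^{G(t)}\sin\psi(t)\,e^{-\Lambda}\Psi(t)\,dt+O(\mathcal E_1). \tag{15}
$$
Here $\dot\psi(t_3)\ge L/4$ and $G(T)-G(t_3)=O(L^2)$.

Substitute $t=\tau+s/L$. Then $\psi$ converges locally uniformly to the solution of
$$\chi'=4/5-\sin\chi,\qquad \chi(0)=\pm\pi/2,$$
and $e^{G(t)-G(\tau)}\to\chi'(s)/\chi'(0)$. In both cases $\cos\chi(-\infty)=-3/5$ and $\cos\chi(+\infty)=3/5$. Dominated convergence applies by (12) and Lemma 4(iii), and gives
$$
\frac{L}{e^{G(\tau)}\Psi(\tau)}\int_1^{3\tau}e^{G}\sin\psi\,\Psi\,dt\ \longrightarrow\ \int_{\mathbb R}\frac{\chi'\sin\chi}{\chi'(0)}\,ds=\frac{-6/5}{4/5\mp1}.
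$$
The limit is $6$ if $\psi(\tau)=\pi/2$, and $-2/3$ if $\psi(\tau)=-\pi/2$. The main term of (15) is thus $\mp\exp(\lambda\tau+O(L^2))$. It dominates the error because $\lambda\tau\asymp L^{5/2}$. ∎

Let $e_l(\hat x_i)$ be the $l$-th elementary symmetric polynomial in the numbers $x_{i'}$, $i'\ne i$.

**Lemma 9.** *For $0\le l<n$ and $|k|\le1/\mathcal E_2$,*
$$\frac{\sigma_{l+3}}{UY\mu^l}=\sum_ik_i\rho_i\,e_l(\hat x_i)+O\big(\mathcal E_2(e^{-\Lambda}+|k|^2)\big),$$
*where the sum runs over all light oscillators.*

**Proof.** By (14), the Taylor remainder after first order is $O(\mathcal E_2|k|^2)$. So it suffices to work on each coordinate axis.

If only $k_i$ is nonzero, the other light oscillators have no effect on the rest of the system. Their multipliers are $\mu_{i'}=\mu x_{i'}e^{O(\mathcal E_2|k_i|)}$, and
$$\sigma_{l+3}=\sum_{a=0}^4\sigma_a^{(i)}\,e_{l+3-a}\big((\mu_{i'})_{i'\ne i}\big).$$
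For $a\le2$ we have $|\sigma^{(i)}_a|\le\mathcal E_2UY$. Liouville's formula gives $|\sigma_4^{(i)}|\le\mathcal E_2UYe^{-\Lambda}\mu$. As $\mu\le e^{-\Lambda}$, all terms with $a\ne3$ are $O(\mathcal E_2UY\mu^le^{-\Lambda})$ on the disc. By Cauchy's estimate, so are their derivatives at $0$.

Finally, $\sigma_3^{(i)}(0)=O(\mathcal E_2UYe^{-\Lambda})$, and its derivative at $0$ is $UY\rho_i$. ∎

## 8. The trace

Call the weights *admissible* if they are real, each amplifier has the same weight as its mirror image, the switch has weight $\gamma$, and the mirror image of the switch has weight $0$. Put
$$\delta=\exp(-L^{11/4}).$$

By (9), $X$ grows faster than $W$ while $\pi/4<\theta<3\pi/4$, and $W$ grows faster otherwise. The switch lets a perturbation pass from $W$ to $X$ and back. This route has a much larger gain than staying in $W$, and we show that it has the opposite sign.

**Lemma 10.** *For admissible weights with $|k|\le\delta^{1/2}$,*
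$$\sigma_1=(1+o(1))\,Y-\gamma^2\,\Gamma\,Q(k),\qquad Q(k)\ge cL^{-6}.$$

**Proof.** *Step 1: symmetry.* Suppose all weights are reflection symmetric. The variational system then splits into an even part, which contains $X$ but not $W$, and an odd part, which contains $W$ but not $X$. The proof of (14) bounds their traces by $\mathcal E_2U$ and $\mathcal E_2Y$. By (10) and Cauchy's estimate,
$$\sigma_1=Y\big(1+o(1)+O(\mathcal E_2|k|)\big)$$
for such weights.

Now regard $\sigma_1$ as a function of the symmetrized weights and of the difference $\gamma$ between the weights of the switch and its mirror image. It is even in $\gamma$ and bounded by $\mathcal E_2\Gamma$. Hence, for admissible weights,
$$\sigma_1=(1+o(1))Y+\gamma^2\big(Q_0+O(\mathcal E_2Y+\mathcal E_2\Gamma|k|)\big).$$
Here $Q_0$ is the coefficient of $\gamma^2$ in the trace of the four-dimensional monodromy matrix for the heavy clusters and the switch alone. It remains to prove $Q_0\le-cL^{-6}\Gamma$. Below, $\psi$ and $v$ refer to the switch.

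*Step 2: localization.* Expand this monodromy matrix in the Dyson series about $\operatorname{diag}(A,y,-h\cos\psi)$. Its trace is a sum of integrals over closed paths that jump among the blocks $X$, $W$, $v$.

The only jumps of order $\gamma^0$ lead into $v$. So $Q_0$ involves a bounded number of path types, each with at most four jumps. Each integrand is at most $\mathcal E_2$ times the exponential of the integrated rate of the occupied block, where the rates are $r$, $y$ and $0$ respectively.

A path that avoids $X$ or avoids $W$ contributes $O(\mathcal E_2Y)$. A path that visits both must enter each exactly once, cyclically, through a jump of order $\gamma$.

Fix a small absolute $\varepsilon>0$. Let $I_1$ and $I_2$ be the time intervals on which $|\theta-\pi/4|\le\varepsilon$ and $|\theta-3\pi/4|\le\varepsilon$. By (9),
$$\max(r,y)\ge cL^3,\qquad r-y=-K_0\cos2\theta+O(L).$$
Together with Lemma 3(g), this shows that the integrand is $O(\Gamma e^{-cL^3})$ unless the path starts in $W$, enters $X$ at some $s\in I_1$, and re-enters $W$ at some $t\in I_2$. Each of the two passages may be direct or through $v$. Thus
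$$Q_0=\int_{I_1}\!\int_{I_2}e^{\int_t^Ty}\,\beta(t,s)\,dt\,ds+O(\Gamma e^{-cL^3}). \tag{16}$$
The factor $\beta$ is defined in three stages.

- Solve the unperturbed system with $(X,W,v)=(0,1,0)$ at time $0$. Let $g(s)$ be the order-$\gamma$ forcing that this solution exerts on $(\delta\theta,\delta\varphi)$.
- Solve the unperturbed system again from time $s$, with $(\delta\theta,\delta\varphi)=g(s)$ and $W=v=0$.
- Let $\beta(t,s)$ be the order-$\gamma$ forcing that the second solution exerts on $W$ at time $t$.

*Step 3: the first passage.* On $I_1\cup I_2$ the rates $y$ and $S$ are of order $L^3$, while $\theta,\varphi,\psi$ have bounded speed and $\varphi=\theta+o(1)$. The integrals below are therefore dominated by their endpoints.

Write the perturbed orbit as $w=\gamma w_1+O(\gamma^2)$. By (4), $\dot w_1=yw_1+(\cos\theta+\cos\varphi)\sin\psi$. On $I_1\cup I_2$ its periodic solution is
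$$w_1(t)=-\int_t^\infty e^{-\int_t^{t'}y}(\cos\theta+\cos\varphi)\sin\psi\,dt'=-\frac{2\sin\psi+o(1)}{K_0\cos\theta}. \tag{17}$$

For the first solution, $W(s)=e^{\int_0^sy}$. Equation (13) gives, on $I_1$,
$$v=\Big(\frac{\cos\psi-\cos\theta}{2\cos\theta}+o(1)\Big)W.$$
The order-$\gamma$ variations of $\operatorname{Re}H_1$ and $\operatorname{Re}H_2$ caused by $(W,v)$ are respectively
$$q\cos\varphi\,w_1W-\sin\psi\,v\qquad\text{and}\qquad -p\cos\theta\,w_1W-\sin\psi\,(v+W).$$
Multiplying them by $-\sin\theta$ and $\sin\varphi$ gives
$$g(s)=\tfrac12W\tan\theta\,\sin\psi\,\big(\cos\psi+\cos\theta,\ -(\cos\psi-\cos\theta)\big)+o(W).$$
On $I_1$ we have $\sin\psi\ge c$, $\cos\psi\ge\sqrt3/2$ and $\cos\theta=1/\sqrt2+O(\varepsilon)$. So $|g(s)|\asymp W(s)$, and $g(s)$ lies in the cone
$$\mathcal C=\{\delta\theta\ge0\ge\delta\varphi\}.$$

*Step 4: the second passage.* The cone $\mathcal C$ is forward invariant between $I_1$ and $I_2$, since the off-diagonal entries of $A$ are negative there.

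Along the second solution put $Z=Z_t(X)$. In the cone, $-Z\asymp L^3(|\delta\theta|+|\delta\varphi|)$. Differentiating $Z$ and using Lemma 3(g) gives $\dot Z=(S+O(1))Z$. Consequently
$$|\delta\theta|+|\delta\varphi|\asymp\exp\Big(\int_0^sy+\int_s^tr\Big).$$
On $I_2$, equation (13) gives
$$v=-(\sin\psi+o(1))\frac ZS=-(\sin\psi+o(1))\,\frac{\delta\varphi-\delta\theta}{2\sin\theta}.$$

By (4),
$$
\begin{aligned}
\beta={}&-(K_0\cos\varphi\,w_1+\sin\psi)\sin\theta\,\delta\theta-(K_0\cos\theta\,w_1+\sin\psi)\sin\varphi\,\delta\varphi\\
&+(\cos\theta+\cos\varphi)\cos\psi\,v .
\end{aligned}
$$
Substituting (17) and the formula for $v$,
$$\beta=\sin\psi\,\big[\sin\theta\,(\delta\theta+\delta\varphi)+\cot\theta\cos\psi\,(\delta\theta-\delta\varphi)\big]+o(|\delta\theta|+|\delta\varphi|).$$
In the cone, $\delta\theta-\delta\varphi=|\delta\theta|+|\delta\varphi|$. On $I_2$ we have $\sin\theta=1/\sqrt2+O(\varepsilon)$ and $\cot\theta\cos\psi\le-\sqrt3/2+O(\varepsilon)$. Therefore
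$$\beta(t,s)\le-c\exp\Big(\int_0^sy+\int_s^tr\Big).$$

The integrand of (16) is thus negative. By (9), it is at most $-c\Gamma$ when $s$ and $t$ are within $L^{-3}$ of the times at which $\theta=\pi/4$ and $\theta=3\pi/4$. Hence $Q_0\le-cL^{-6}\Gamma$. ∎

## 9. Proof of Proposition 2

We use the Poincaré–Miranda theorem: a continuous map from a box in $\mathbb R^{n+1}$ to $\mathbb R^{n+1}$ has a zero if each component has opposite signs on the corresponding pair of opposite faces.

Put
$$\bar k_j=\delta\binom nj\big/|\rho_j|,\qquad j=0,\dots,n .$$
Then $\delta/\mathcal E_2\le\bar k_j\le\mathcal E_2\delta$. By Lemma 8, and because the $x_j$ are equally spaced,
$$\sum_{j=0}^n\bar k_j\rho_jx_j^l=\delta\sum_{j=0}^n(-1)^j\binom njx_j^l=0\qquad(0\le l<n). \tag{18}$$
Consider admissible weights in the box
$$k_0=\bar k_0,\qquad |k_j-\bar k_j|\le\bar k_j/2\ \ (1\le j\le n),\qquad 0\le\gamma\le\delta^2 .$$
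They are nonnegative, and Lemmas 7, 9 and 10 apply to them. We claim that at some point of this box
$$\sigma_1=1,\qquad \sigma_3=\sigma_4=\dots=\sigma_{n+2}=0. \tag{19}$$

Let $\Pi(z)=\prod_i(1+x_iz)$, with the product over all light oscillators. Then
$$\sum_le_l(\hat x_i)z^l=\frac{\Pi(z)}{1+x_iz},$$
and the first $n$ Taylor coefficients of $1/\Pi$ are at most $C^d\le\mathcal E_2$. Divide the generating function of the quantities in Lemma 9 by $\Pi$. The last $n$ equations of (19) become equivalent to
$$\sum_{j=0}^nk_j\rho_jx_j^l=R_l(k)\qquad(0\le l<n),$$
with continuous $R_l=O(\mathcal E_2\delta^2)$. The contribution of the switch is included in $R_l$.

The Vandermonde matrix of $x_1,\dots,x_n$ has inverse of norm at most $(Cn)^{n}\le\mathcal E_2$. So by (18), these equations are equivalent to
$$k_j-\bar k_j-\tilde R_j(k)=0\qquad(1\le j\le n),$$
with continuous $\tilde R_j=O(\mathcal E_2\delta^2)=o(\bar k_j)$. The $j$-th left side has opposite signs on the faces $k_j=\bar k_j/2$ and $k_j=3\bar k_j/2$.

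By Lemma 10, $\sigma_1>1$ on the face $\gamma=0$. On the face $\gamma=\delta^2$, Lemma 10 and (10) give
$$\sigma_1\le2Y-cL^{-6}\delta^4e^{cL^3}Y<0 .$$
The Poincaré–Miranda theorem now gives weights satisfying (19).

For these weights and $l\ge n+3$, estimates (10) and (14) give
$$|\sigma_l|\le\mathcal E_2UY\mu^n\le\exp(CL^8-cL^{33/4})\le e^{-L^8}.$$
The characteristic polynomial of $M$ is $\sum_l(-1)^l\sigma_lz^{d-l}$. It vanishes at $z=1$, because the velocity is a periodic solution of the variational equation. Together with (19), this forces $|\sigma_2|\le d\,e^{-L^8}$.

On $|z|=1/2$ the polynomial therefore differs from $z^{d-1}(z-1)$ by at most $2d\,e^{-L^8}<2^{-d}$. By Rouché's theorem, $d-1$ multipliers lie in $|z|<1/2$.

By Lemma 7, turning on the weights changes $|H|$ and the splitting exponents by $o(1)$. The heavy exponents exceed $1$ by (8), and the light ones exceed $1$ because $e^{G_i(T)}\le2\mu$.

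Finally, the total weight is $2L^3+(3/2+o(1))L$, all frequencies are at most $0.9L$ in modulus, and the period is $O(L^5)$. The phase difference $2\theta$ of the oscillators with frequencies $\pm1$ increases by $2\pi$ in each period. This proves Proposition 2, and hence Theorem 1. ∎
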